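# Exact relations between the condensate fraction and the polaron residue in two-dimensional Bose-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study bosons attracted to spin-polarized fermions in two dimensions at zero temperature, and relate their condensate fraction to the quasiparticle residue $Z$ of the Fermi polaron without selecting a class of diagrams. At every concentration, an exact identity expresses the condensate fraction as the residue of a tagged boson. When the concentration is sent to zero after the thermodynamic limit, we prove that the condensate fraction cannot exceed $Z$, so that it tends to zero wherever $Z$ vanishes. If polarons exist and do not bind, and away from level crossings, the momentum distribution and Tan's contact per boson converge to those of the polaron, and the zero-momentum peak has weight exactly $Z$. At weak coupling we find a term absent from $T$-matrix calculations, which for heavy bosons makes the attraction increase the condensate fraction. We also show analytically why those calculations do not recover $Z$.**

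## 1 Introduction

Bosons immersed in a Fermi sea can condense, or they can bind to fermions and form molecules that obey the Pauli principle. The balance between the two tendencies can be tuned in ultracold gases [1], and related physics arises for excitons in doped two-dimensional (2D) semiconductors [2]. The natural observable is the condensate fraction $n_0/n_{\rm B}$, as a function of the boson-fermion (BF) attraction and of the concentration $x=n_{\rm B}/n_{\rm F}$.

In three dimensions (3D), Guidini et al. [3] found that this fraction depends very little on $x$, as was later observed [1]. They argued that it tends to the polaron residue $Z$ for $x\to0$, by identifying the many-boson momentum distribution with that of one impurity.

Pisani, Bovini, Pavan and Pieri [4] carried the same non-self-consistent $T$-matrix scheme to 2D. They again found near universality in $x$, but with a condensate that survives at every coupling and a fraction that differs from $Z$. They observed that the argument of Ref. [3] exchanges the thermodynamic limit with the limit $x\to0$, and asked whether the agreement in 3D is intrinsic or accidental. The surviving condensate and the near universality persist for unequal masses [5]. Other 2D studies address the perturbative equation of state [6], mechanical stability [7] and three-body correlations [8]. We know of no controlled treatment of the dilute limit of the condensate fraction at general coupling.

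Here we work directly with the many-body ground state, and obtain four results.

(i) At any concentration and coupling, $n_0/n_{\rm B}$ is the residue of a distinguishable copy of the boson injected into the mixture. The link with a residue is therefore intrinsic.

(ii) With the thermodynamic limit taken first, $\limsup_{x\to0}n_0/n_{\rm B}\le Z$. In particular, no residual condensate fraction is left in this limit when $Z=0$.

(iii) If polarons exist and do not bind, the bound is sharp. Away from level crossings, the momentum distribution and the contact per boson tend to their polaron values. The universality seen numerically in Ref. [4] thus becomes an exact limit law.

(iv) At weak coupling and any fixed $x\le1$, the fermion-induced interaction changes the condensate fraction at leading order. For equal masses it reduces the depletion caused by the fermions by a factor of about 3.6 relative to the $T$-matrix value.

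Results (i)–(iii) are proved for arbitrary masses and any fixed ultraviolet cutoff, and their proofs also apply in 3D. Result (iv) is a perturbative expansion.

Section 2 sets up the model and derives the tagged-boson identity. Sections 3 and 4 treat small concentration and weak coupling. Section 5 solves the $T$-matrix equations for $x\to0$ and locates the origin of their anomalies, and Sec. 6 discusses what remains open. Technical steps are collected in two appendices.

## 2 Formalism

### 2.1 Hamiltonian and order of limits

We use a periodic square of area $V$, with $\hbar=1$, and the grand-canonical Hamiltonian

$$
K(\mu,h)=H_{\rm F}+\sum_{\mathbf k}(\epsilon_k-\mu)b^\dagger_{\mathbf k}b_{\mathbf k}+H_{\rm BF}+H_{\rm BB}-h\sqrt V\,(b_0+b_0^\dagger).\tag{1}
$$

Here $\epsilon_k=k^2/2m_{\rm B}$, $\mu$ is the boson chemical potential, and $h>0$ is Bogoliubov's symmetry-breaking field [9]. The operator $H_{\rm F}\ge0$ is $\sum_{\mathbf k}\xi_k a^\dagger_{\mathbf k}a_{\mathbf k}$ minus its value in the Fermi sea, with $\xi_k=k^2/2m_{\rm F}-\mu_{\rm F}$ and $\mu_{\rm F}>0$ fixed. The fermion density of states is $\nu=m_{\rm F}/2\pi$.

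The BF interaction is

$$
H_{\rm BF}=\sum_j W(\mathbf y_j),\qquad W=v_0\,\psi_{\rm F}^\dagger\psi_{\rm F},\qquad \psi_{\rm F}(\mathbf y)=\frac1{\sqrt V}\sum_{\mathbf k}\kappa(k)e^{i\mathbf k\cdot\mathbf y}a_{\mathbf k},\tag{2}
$$

where $\mathbf y_j$ are the boson positions. The real function $\kappa$ is smooth, has compact support, and equals one up to a cutoff far above $k_{\rm F}$. The choice

$$
\frac1{v_0}=-\int\!\frac{d\mathbf k}{(2\pi)^2}\frac{\kappa^2}{\varepsilon_0+k^2/2m_r},\qquad \varepsilon_0=\frac1{2m_ra_{\rm BF}^2},
$$

with $m_r$ the reduced mass, regularizes the contact interaction of Ref. [4] at coupling $g=-\ln(k_{\rm F}a_{\rm BF})$. The cutoff is arbitrary but fixed, so that $\|W\|\le w$ uniformly in $V$.

The boson-boson term is $H_{\rm BB}=\sum_{i<j}u(\mathbf y_i-\mathbf y_j)$. The potential $u\ge0$ is bounded, has finite range, and is at least $u_0>0$ near the origin.

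Let $\Psi$ be a normalized ground state with energy $K_0$ and definite total momentum $\mathbf P_0$. We set

$$
n_{\rm B}=\langle N_{\rm B}\rangle/V,\qquad \sqrt{n_0}=\langle b_0\rangle/\sqrt V\ge0 .
$$

The limit $V\to\infty$ is always taken first, and "zero field" means that $h\to0^+$ comes next. Limits not known to exist are taken along subsequences, on which none of our estimates depend.

The energy density $e(\mu,h)=\lim K_0/V\le0$ is concave. At zero field it vanishes for $\mu\le-w$, while a dilute coherent state shows that it is negative for $\mu>w$. Bosons therefore enter the system at a finite threshold

$$
\mu_c=\sup\{\mu:\ e(\mu,0)=0\},\tag{3}
$$

which is the lowest energy per boson attainable at any density. Using $\Psi$ as a trial state at the threshold gives

$$
e_c\equiv\lim\frac{\langle K(\mu_c,0)\rangle}{V}=e(\mu,h)+(\mu-\mu_c)n_{\rm B}+2h\sqrt{n_0}\ \ge0 .\tag{4}
$$

### 2.2 The single-impurity problem

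Introduce particle and hole operators, $c_{\mathbf k}=a_{\mathbf k}$ for $k\ge k_{\rm F}$ and $c_{\mathbf k}=a^\dagger_{-\mathbf k}$ for $k<k_{\rm F}$. Their vacuum $|0\rangle$ is the Fermi sea, and $H_{\rm F}=\sum|\xi_k|c^\dagger_{\mathbf k}c_{\mathbf k}$. In infinite volume, one impurity at zero total momentum is described in its comoving frame [10] by

$$
H_{\rm p}=\frac{\mathbf P^2}{2m_{\rm B}}+H_{\rm F}+W(\mathbf 0),\tag{5}
$$

where $\mathbf P$ is the momentum of the medium. The polaron energy and residue are defined through the zero-momentum Green's function:

$$
\langle0|(z-H_{\rm p})^{-1}|0\rangle=\int\frac{d\sigma(E)}{z-E},\qquad E_{\rm p}=\inf\operatorname{supp}\sigma,\qquad Z=\sigma(\{E_{\rm p}\}).\tag{6}
$$

If $Z>0$, the polaron state $\Phi$ is the normalized projection of $|0\rangle$ on the eigenspace of energy $E_{\rm p}$, so that $\langle0|\Phi\rangle=\sqrt Z$. The impurity momentum distribution is the distribution of $-\mathbf P$ in $\Phi$. It has a delta peak of weight $Z$ at the origin and is otherwise continuous, because $\mathbf P$ has continuous spectrum on states orthogonal to $|0\rangle$.

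### 2.3 Tagged boson and condensate fraction

Now add to the full mixture a *tagged* boson, which has the same mass and interactions as the others but is distinguishable from them. In its comoving frame the Hamiltonian is

$$
H_{\rm t}=\frac{(\mathbf P-\mathbf P_0)^2}{2m_{\rm B}}+K-K_0+W(\mathbf0)+\sum_ju(\mathbf y_j),\tag{7}
$$

where $\mathbf P$ now includes the untagged bosons.

Consider the vector $\Xi=\psi_{\rm B}(\mathbf0)\Psi=V^{-1/2}\sum_{\mathbf k}b_{\mathbf k}\Psi$. Translation invariance gives $\|\Xi\|^2=n_{\rm B}$ and $\langle\Psi|\Xi\rangle=\sqrt{n_0}$. The boson field obeys

$$
[\psi_{\rm B}(\mathbf0),K]=\Big(-\frac{\nabla^2}{2m_{\rm B}}-\mu+W(\mathbf0)+\sum_ju(\mathbf y_j)\Big)\psi_{\rm B}(\mathbf0)-h .
$$

Applying this to $\Psi$, and using $(\mathbf P-\mathbf P_0)b_{\mathbf k}\Psi=-\mathbf k\,b_{\mathbf k}\Psi$, we find

$$
(H_{\rm t}-\mu)\,\Xi=h\,\Psi .\tag{8}
$$

Let $G_{\rm t}(z)=\langle\Psi|(z-H_{\rm t})^{-1}|\Psi\rangle\equiv[z-\Sigma_{\rm t}(z)]^{-1}$ be the tagged Green's function at zero momentum. Unless $\mu$ happens to be an eigenvalue of $H_{\rm t}$, Eq. (8) gives $\sqrt{n_0}=-hG_{\rm t}(\mu)$ and $n_{\rm B}=-h^2G_{\rm t}'(\mu)$. Hence

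$$
\frac{n_0}{n_{\rm B}}=\frac1{1-\Sigma_{\rm t}'(\mu)},\qquad \mu-\Sigma_{\rm t}(\mu)=-\frac h{\sqrt{n_0}} .\tag{9}
$$

These relations hold at any volume, concentration and coupling. In a condensed phase, the second puts the tagged boson on its energy shell as $h\to0$, and the first identifies its residue with the condensate fraction.

Reading the condensate fraction as an overlap for inserting a particle goes back to Penrose and Onsager [11], and the analogy with the pole strength of an impurity is familiar in liquid helium [12]. The form (8) is useful because it allows the limit $x\to0$ to be controlled. The proofs below use only Eq. (8), which has no exceptional cases.

## 3 Small boson concentration regime

### 3.1 Limit laws

Call a sequence of infinite-volume ground states *dilute* if

$$
n_{\rm B}\to0^+,\qquad \mu\to\mu_c,\qquad h/\sqrt{n_{\rm B}}\to0 .
$$

Along it $n_{\rm F}\to\nu\mu_{\rm F}$ (Appendix A), so that $x\to0$ at fixed $g$.

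Every zero-field sequence with $n_{\rm B}\to0^+$ is dilute. Indeed, Eq. (4) forces $n_{\rm B}=0$ for $\mu<\mu_c$. For $\mu>\mu_c$ it gives $n_{\rm B}\ge-e(\mu,0)/(\mu-\mu_c)$, which is positive and, by concavity, nondecreasing in $\mu$.

We shall prove the following statements.

**(A)** *One always has $\mu_c\le E_{\rm p}$. Along every dilute sequence,*

$$
\limsup\frac{n_0}{n_{\rm B}}\le Z .\tag{10}
$$

*If $Z=0$ or $\mu_c<E_{\rm p}$, then $n_0/n_{\rm B}\to0$.*

The remaining case, $Z>0$ and $\mu_c=E_{\rm p}$, is the one in which polarons exist and gain no energy by binding to each other.

**(B)** *Let $Z>0$ and $\mu_c=E_{\rm p}$. Then $n_0/n_{\rm B}\to Zf$, where $f\in[0,1]$ is the condensate fraction of the dressed bosons, defined in Eq. (18). If $h\to0$ at fixed $\mu<E_{\rm p}$, followed by $\mu\to E_{\rm p}$, one obtains dilute sequences with $f=1$.*

For the last statement, let $O$ be either $H_{\rm BF}$ or $\sum_{\mathbf k}\cos(\mathbf k\cdot\mathbf y+\beta)\,b^\dagger_{\mathbf k}b_{\mathbf k}$, with arbitrary $\mathbf y$ and $\beta$. Let $\mu_c(\lambda)$ be the threshold of $K+\lambda O$. A kink of $\mu_c(\lambda)$ at $\lambda=0$ is what we mean by a level crossing, the polaron-molecule transition being the standard example.

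**(C)** *Let $Z>0$ and $\mu_c=E_{\rm p}$, and let $\mu_c(\lambda)$ be differentiable at $\lambda=0$ for these operators. Along every dilute sequence, including those at zero field,*

$$
\frac1{\langle N_{\rm B}\rangle}\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf y}\langle b^\dagger_{\mathbf k}b_{\mathbf k}\rangle\to\langle\Phi|e^{-i\mathbf P\cdot\mathbf y}|\Phi\rangle,\qquad
\frac{C_{\rm BF}}{n_{\rm B}}\to4m_r^2v_0\langle\Phi|W(\mathbf0)|\Phi\rangle,\tag{11}
$$

*where $C_{\rm BF}=4m_r^2v_0\langle H_{\rm BF}\rangle/V$ is Tan's contact. The normalized boson momentum distribution thus converges weakly to that of the polaron, whose zero-momentum peak has weight $Z$.*

### 3.2 The particle-hole cloud of the condensate

Write $c^\dagger(\phi)=V^{-1/2}\sum_{\mathbf k}\phi(\mathbf k)c^\dagger_{\mathbf k}$, with $\phi$ bounded, piecewise continuous and of compact support. A polynomial $X$ in such creation operators defines a cloud $\chi=X|0\rangle$ on the Fermi sea, and a corresponding cloud $X\Psi$ on the mixture.

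Let $\mathcal D$ be the set of clouds for which all the $\phi$ are smooth and vanish near the Fermi circle. It is a dense invariant set of analytic vectors for $\mathbf P^2/2m_{\rm B}+H_{\rm F}$. Since $W$ is bounded, $\mathcal D$ is a core for $H_{\rm p}$.

Put $s=n_{\rm B}+h^2$. Appendix A shows that, for bounded $\mu$, $s\le1$ and $V\to\infty$,

$$
\langle X\Psi|X'\Psi\rangle=\langle\chi|\chi'\rangle+O(s^{1/4}),\tag{12}
$$

$$
\|H_{\rm t}X\Psi-\tilde X\Psi\|=O(s^{1/4})\qquad(\chi\in\mathcal D).\tag{13}
$$

Here $\tilde X$ is the creation polynomial with $\tilde X|0\rangle=H_{\rm p}\chi$, and the constants depend on the clouds.

Define the amplitude $\mathcal A(\chi)=\langle X\Psi|\Xi\rangle=\langle X^\dagger\psi_{\rm B}(\mathbf0)\rangle$. It is the order parameter of a boson dressed by the cloud $\chi$, and $\mathcal A(|0\rangle)=\sqrt{n_0}$. As $s\to0$, the Schwarz inequality and Eq. (12) give

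$$
|\mathcal A(\chi)|\le\big[\|\chi\|+o(1)\big]\sqrt{n_{\rm B}} .\tag{14}
$$

Projecting Eq. (8) on $X\Psi$ and using Eqs. (12) and (13) gives

$$
\mathcal A\big((H_{\rm p}-\mu)\chi\big)=h\langle\chi|0\rangle+o(\sqrt s)\qquad(\chi\in\mathcal D).\tag{15}
$$

The cloud of the condensate therefore obeys the one-impurity Schrödinger equation, although the number of bosons is infinite.

### 3.3 Boson chemical potential

Fix $\mu<\mu_c$ and let $\delta=\mu_c-\mu$. Equation (4) gives

$$
\delta\, n_{\rm B}\le2h\sqrt{n_0}+e(\mu,h)\le2h\sqrt{n_{\rm B}} .\tag{16}
$$

Thus $\sqrt{n_{\rm B}}\le2h/\delta$ and $s=O(h^2)$. Dividing Eq. (15) by $h$, using Eq. (14) and letting $h\to0$, we obtain

$$
|\langle\chi|0\rangle|\le\frac2\delta\,\|(H_{\rm p}-\mu)\chi\| .
$$

This extends from the core to the whole domain of $H_{\rm p}$. Choosing for $\chi$ the spectral projection of $|0\rangle$ on $[\mu-\zeta,\mu+\zeta]$ yields

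$$
\sigma([\mu-\zeta,\mu+\zeta])\le4\zeta^2/\delta^2 .
$$

Any compact interval below $\mu_c$ is covered by $O(1/\zeta)$ such windows, so its weight is $O(\zeta)$ for every $\zeta$ and must vanish. This proves $\mu_c\le E_{\rm p}$.

### 3.4 Boson condensate fraction

Take a dilute sequence and any $\chi\in\mathcal D$, and decompose

$$
|0\rangle=\big[|0\rangle-(H_{\rm p}-\mu_c)\chi\big]+(H_{\rm p}-\mu)\chi+(\mu-\mu_c)\chi .
$$

By Eqs. (15) and (14), the last two terms contribute $o(\sqrt{n_{\rm B}})$ to $\mathcal A(|0\rangle)$. Applying Eq. (14) to the first term gives

$$
\limsup\frac{n_0}{n_{\rm B}}\le\big\||0\rangle-(H_{\rm p}-\mu_c)\chi\big\|^2 .\tag{17}
$$

The vectors $(H_{\rm p}-\mu_c)\chi$ are dense in the orthogonal complement of the kernel of $H_{\rm p}-\mu_c$. The infimum of the right-hand side is therefore $\sigma(\{\mu_c\})$. This equals $Z$ if $\mu_c=E_{\rm p}$ and zero if $\mu_c<E_{\rm p}$, which completes the proof of (A).

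Assume now $Z>0$ and $\mu_c=E_{\rm p}$. Choose $\Phi_j=X_j|0\rangle\in\mathcal D$ converging to $\Phi$, and define

$$
f=\lim_{j\to\infty}\ \lim_{x\to0}\frac{|\mathcal A(\Phi_j)|^2}{n_{\rm B}} .\tag{18}
$$

By Eq. (14), $f\le1$ and $f$ does not depend on the approximants. The vector $|0\rangle-\sqrt Z\,\Phi$ is orthogonal to the kernel of $H_{\rm p}-E_{\rm p}$. The argument leading to Eq. (17), applied to $|0\rangle-\sqrt Z\,\Phi_j$, then gives

$$
\limsup\frac{|\sqrt{n_0}-\sqrt Z\,\mathcal A(\Phi_j)|}{\sqrt{n_{\rm B}}}\le\sqrt Z\,\|\Phi-\Phi_j\| .
$$

Letting $j\to\infty$ proves $n_0/n_{\rm B}\to Zf$.

To show that $f=1$ is attained, fix $\mu=E_{\rm p}-\delta$ and put

$$
R=\int\frac{d\sigma(E)}{E-\mu}\ge\frac Z\delta .
$$

The vector $(H_{\rm p}-\mu)^{-1}|0\rangle$ is well defined, because $\sigma$ is supported above $\mu$. We approximate it by $\chi\in\mathcal D$ in such a way that $(H_{\rm p}-\mu)\chi$ also approximates $|0\rangle$. Equations (14)–(16) then give $\sqrt{n_0}=Rh+o(h)$.

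By the Hellmann-Feynman theorem, $\partial e/\partial h=-2\sqrt{n_0}$ wherever the derivative exists. Integrating from $e(\mu,0)=0$ gives $e(\mu,h)=-Rh^2+o(h^2)$. The first inequality in Eq. (16) becomes $\delta\,n_{\rm B}\le Rh^2+o(h^2)$, and so

$$
\frac{n_0}{n_{\rm B}}\ge\delta R-o(1)\ge Z-o(1),\qquad \frac h{\sqrt{n_{\rm B}}}\le\frac h{\sqrt{n_0}}\le\frac\delta Z+o(1).\tag{19}
$$

Sending $\delta\to0$, with $h$ small enough at each $\delta$, produces a dilute sequence. Along it Eqs. (10) and (19) force $n_0/n_{\rm B}\to Z$. This proves (B).

### 3.5 Boson momentum distribution and Tan's contact parameter

Consider first the sequence just constructed. On it $\mathcal A(\Phi_j)/\sqrt{n_{\rm B}}\to1$ in the double limit of Eq. (18), so that

$$
\big\|\Xi/\sqrt{n_{\rm B}}-X_j\Psi\big\|\to0 .
$$

The left-hand sides of Eq. (11) are the averages in $\Xi/\sqrt{n_{\rm B}}$ of the bounded operators $e^{-i(\mathbf P-\mathbf P_0)\cdot\mathbf y}$ and $4m_r^2v_0W(\mathbf0)$. We may therefore evaluate them in $X_j\Psi$. The first operator translates the cloud, and the second is a fermion polynomial. Equation (A.3) then proves Eq. (11) for this sequence.

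To pass to any other dilute sequence we use a convexity argument of the type due to Griffiths [13]. Equation (4) and $e\le0$ imply

$$
0\le\frac{e_c}{n_{\rm B}}\le\mu-\mu_c+\frac{2h}{\sqrt{n_{\rm B}}}\to0 .
$$

The definition of $\mu_c(\lambda)$ gives

$$
0\le\lim\frac{\langle K(\mu_c(\lambda),0)+\lambda O\rangle}V=e_c-[\mu_c(\lambda)-\mu_c(0)]\,n_{\rm B}+\lambda\lim\frac{\langle O\rangle}V .\tag{20}
$$

Every limit point $\bar O$ of $\langle O\rangle/\langle N_{\rm B}\rangle$ thus satisfies $\mu_c(\lambda)-\mu_c(0)\le\lambda\bar O$ for both signs of $\lambda$. Differentiability forces $\bar O=\mu_c'(0)$. The limit is then the same on all dilute sequences, and we have computed it on one of them. This proves (C).

## 4 Weak boson-fermion coupling regime

We now fix $x\le1$ and $\gamma=m_{\rm B}/m_{\rm F}$, and expand for $g\to-\infty$ in the contact limit. The leading scattering amplitudes are $t_{\rm BF}=\pi/(m_rg)$ and $t_{\rm BB}=4\pi\eta_{\rm B}/m_{\rm B}$, where $\eta_{\rm B}=-1/\ln(n_{\rm B}a_{\rm BB}^2)$. Mechanical stability requires [6]

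$$
\eta_{\rm B}>\eta_c\equiv\frac{m_{\rm B}\nu t_{\rm BF}^2}{4\pi}=\frac{(1+\gamma)^2}{8\gamma g^2}.
$$

We take both $\eta_{\rm B}$ and $\eta_{\rm B}-\eta_c$ to be of order $g^{-2}$.

The calculation is a 2D counterpart of that of Viverit and Giorgini [14]. Integrating out the fermions gives the boson interaction

$$
U(k,\omega)=t_{\rm BB}-t_{\rm BF}^2\Pi(k,\omega),\qquad \Pi(k,\omega)=\int\!\frac{d\mathbf q}{(2\pi)^2}\frac{2d\,\Theta(-\xi_q)\Theta(\xi_{|\mathbf q+\mathbf k|})}{\omega^2+d^2},\tag{21}
$$

where $d=\xi_{|\mathbf q+\mathbf k|}-\xi_q$ and $\omega$ is an imaginary frequency. Higher fermion loops and corrections to $t_{\rm BF}$ enter at order $|g|^{-3}$. The boson loop expansion has parameter $m_{\rm B}U=O(g^{-2})$, so Gaussian fluctuations suffice. They give, for $k\ne0$,

$$
n_{\rm B}(k)=\int\frac{d\omega}{2\pi}\frac{\epsilon_k+n_0U}{\omega^2+\epsilon_k^2+2n_0U\epsilon_k}-\frac12 .\tag{22}
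$$

Since $\Pi(k,0)=\nu$ for $k<2k_{\rm F}$, we split $U=U_0+D$, with

$$
U_0=\frac{4\pi(\eta_{\rm B}-\eta_c)}{m_{\rm B}},\qquad D=t_{\rm BF}^2(\nu-\Pi).
$$

The constant part gives the 2D Bogoliubov depletion $n_0m_{\rm B}U_0/4\pi=n_0(\eta_{\rm B}-\eta_c)$ [15]. The term linear in $D$ is

$$
\delta n=n_0\int\!\frac{d\mathbf k}{(2\pi)^2}\int\!\frac{d\omega}{2\pi}\,D\,\frac{\omega^2-\epsilon_k^2}{(\omega^2+E_k^2)^2},\qquad E_k^2=\epsilon_k^2+2n_0U_0\epsilon_k .\tag{23}
$$

Appendix B shows that to leading order $\delta n=n_0(1-Z)$, with $Z$ the second-order polaron residue. We obtain

$$
\boxed{\ \frac{n_0}{n_{\rm B}}=1-\eta_{\rm B}-\frac{(1+\gamma)^2}{4\gamma^2g^2}\Big[\ln(1+\gamma)-\frac\gamma2\Big]+o(g^{-2}).\ }\tag{24}
$$

The result is independent of $x$. It has the form $Zf$ with $f=1-(\eta_{\rm B}-\eta_c)$, so that at this order the condition $f<1$ coincides with mechanical stability.

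The logarithmic term in Eq. (24) is known, and is reported in Ref. [5] for $\eta_{\rm B}=0$. The term $-\gamma/2$ is absent from the schemes of Refs. [4,5], whose anomalous self-energy contains only the direct repulsion. It survives for small $\eta_{\rm B}$ because the 2D Bogoliubov depletion is linear in the interaction.

For equal masses, the depletion due to the fermions is $(\ln2-\tfrac12)/g^2$ instead of $\ln2/g^2$. For $\gamma\gtrsim2.51$ the bracket is negative, and a weak attraction *raises* the condensate fraction of a stable mixture. In 3D such an enhancement was found when the healing length is short compared with $1/k_{\rm F}$ [14]. Here it occurs in the opposite regime.

## 5 Comparison with the $T$-matrix approach

For $\eta_{\rm B}=0$, the equations of Ref. [4] read

$$
\Gamma^{-1}(P)=\frac1{v_0}+\int_kG^0_{\rm F}(P-k)G^0_{\rm B}(k),\quad T^{-1}=\Gamma^{-1}-n_0G_{\rm F}^0,\quad \Sigma(k)=\int_PT(P)G^0_{\rm F}(P-k),\tag{25}
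$$

together with $\mu=\Sigma(0)$. The arguments combine momentum and imaginary frequency, and $G^0_{\rm B,F}$ are bare propagators.

At $n_0=0$ these equations define a polaron self-energy $\Sigma_{\rm p}$, propagator $G_{\rm p}$ and residue $Z_T$. We take the zero-momentum polaron to be the lowest state of this scheme, as found for equal masses [4,16]. Then $\Gamma$ and $G_{\rm p}$ are analytic in the left half of the complex $i\omega$ plane.

### 5.1 Condensate fraction

To first order in $n_0$, $\Sigma=\Sigma_{\rm p}+n_0S$, with

$$
S(k)=\int_P\Gamma^2(P)G_{\rm F}^0(P)G_{\rm F}^0(P-k).
$$

The boson propagator is $G_{\rm p}+n_0G_{\rm p}^2[S(k)-S(0)]$, where $S(0)$ is the static limit. This expansion fails only for $k=O(n_0)$, a region of negligible weight in the density. By analyticity, $G_{\rm p}$ and $G_{\rm p}^2$ integrate to zero. The depletion is therefore

$$
n_{\rm B}-n_0=-n_0\int_P\Gamma^2(P)G_{\rm F}^0(P)\int_kG_{\rm p}^2(k)G_{\rm F}^0(P-k).\tag{26}
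$$

On the other hand, $Z_T^{-1}=1-\partial_\mu\Sigma_{\rm p}(0)$ and $\partial_\mu\Gamma=\Gamma^2\int_k(G_{\rm B}^0)^2G_{\rm F}^0$. This is the same integral with a bare boson line. Closing both frequency contours on the left, we find

$$
\lim_{x\to0}\frac{n_{\rm B}}{n_0}=1+J[G_{\rm p}],\qquad \frac1{Z_T}=1+J[G_{\rm B}^0],\tag{27}
$$

$$
J[G]=\int_{q<k_{\rm F}<p}\frac{d\mathbf q\,d\mathbf p}{(2\pi)^4}\big[\Gamma(\mathbf q,\xi_q)\,G(\mathbf q-\mathbf p,\xi_q-\xi_p)\big]^2,
$$

where the frequencies are now real. The second relation is the usual normalization of Chevy's state [17].

At negative frequency $\Gamma<0$, hence $\Sigma_{\rm p}<0$ and $1/G_{\rm B}^0<1/G_{\rm p}<0$. It follows that

$$
0<\lim_{x\to0}\frac{n_0}{n_{\rm B}}\Big|_{T\text{-matrix}}<Z_T .\tag{28}
$$

The mismatch is thus built into the approximation, which uses a dressed boson line for the density and a bare one for the residue. Its sign agrees with all three 3D comparisons with $Z_T$ quoted in Ref. [4]. The missing weight stays at finite momenta as $x\to0$, which statement (C) excludes for the exact theory under its hypotheses.

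### 5.2 Boson residue and small momenta

Reference [4] also finds that the boson residue $Z(x)$ does not tend to $Z_T$, and that it becomes very large near $g=-0.7$. Both features follow from Eq. (25).

Let $\Gamma_{\rm F}=\Gamma(k_{\rm F},0)<0$ and $\Delta=n_0\Gamma_{\rm F}$. Near the Fermi surface, $T-\Gamma$ has a pole at $\xi_P+\Delta$ with residue $\Gamma_{\rm F}\Delta$. It is convolved with a bare fermion line whose Fermi surface is not shifted. For $\omega$ and $v_{\rm F}k$ of order $\Delta$, with $v_{\rm F}=k_{\rm F}/m_{\rm F}$, this gives

$$
\Sigma-\Sigma_{\rm p}=-\nu\Gamma_{\rm F}\Delta\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{\Delta+v_{\rm F}k\cos\theta}{\Delta+v_{\rm F}k\cos\theta-i\omega},\tag{29}
$$

to leading order and apart from a smooth term of order $n_0$. For $v_{\rm F}k<|\Delta|$, the frequency derivative is

$$
\alpha(k)\equiv1-\frac{\partial\Sigma}{\partial(i\omega)}\Big|_{\omega=0}=\frac1{Z_T}+\frac{\nu\Gamma_{\rm F}}{\sqrt{1-v_{\rm F}^2k^2/\Delta^2}} .\tag{30}
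$$

Hence $\lim_{x\to0}Z(x)=|Z_T^{-1}+\nu\Gamma_{\rm F}|^{-1}$. Appendix C evaluates this for equal masses. At $g=0$ it gives $0.89$, close to the numerical value $0.93$ of Ref. [4], while $Z_T=0.54$. The denominator vanishes at $g\simeq-0.7$.

The extra term is an artifact. Equation (29) plays the role of a fermion density response, yet it does not vanish at $k=0$ and $\omega\ne0$, as number conservation would require. Shifting both fermion lines removes $\Delta$ from the integrand.

When $\alpha(0)>0$, the function $\alpha(k)$ changes sign at

$$
v_{\rm F}k_*=|\Delta|\,(1-Z_T^2\nu^2\Gamma_{\rm F}^2)^{1/2}.
$$

Just above $k_*$ the boson pole lies at negative frequency and contributes $1/|\alpha(k)|$ to $n_{\rm B}(k)$. At weak coupling this peak moves outward with concentration and attraction, like the finite-momentum peak discussed in Refs. [4,5]. This suggests that the latter has the same spurious origin.

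## 6 Conclusions and outlook

The relation between the condensate fraction and a quasiparticle residue is an exact property of the mixture, expressed by Eq. (9). For vanishing concentration, the polaron residue bounds the condensate fraction even though the thermodynamic limit is taken first. Under the hypotheses of (C), it is exactly the weight of the narrow peak in the momentum distribution. The mismatch reported in 2D is accounted for by Eq. (27).

Variational and diagrammatic Monte Carlo calculations place the 2D polaron-molecule transition at $g\simeq1$ for equal masses [18,19]. Beyond it, the lowest impurity state has zero residue. With this numerical input, statement (A) implies $n_0/n_{\rm B}\to0$ as $x\to0$ for $g\gtrsim1$, whereas the $T$-matrix limit (28) stays positive.

Several points are not settled here.

- At strictly zero field we have not proved $f=1$, namely that the whole narrow peak occupies a single mode. This amounts to complete condensation of the dilute polaron gas. Schick's theory [15], applied to polarons, leads one to expect $1-f\simeq1/|\ln x|$.
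- The hypotheses of (B) and (C) are assumed. We have not determined the range of couplings in which they hold.
- The estimates of Sec. 3 are not uniform in the cutoff, which must be removed after $x\to0$.
- We have not addressed whether $n_0$ vanishes identically at finite $x$.

Equation (24) offers the most direct test. In a stable 2D mixture with heavy bosons, such as $^{23}$Na-$^6$Li or $^{41}$K-$^6$Li, the condensate fraction should initially grow with the attraction.

## A Estimates for the dilute mixture

Below, $C$ denotes constants independent of $V$ and $s$, and terms that vanish as $V\to\infty$ are omitted.

The Fermi sea without bosons has zero energy, so $\langle K\rangle\le0$. Since $H_{\rm BF}\ge-wN_{\rm B}$ and $n_0\le n_{\rm B}$,

$$
\frac{\langle H_{\rm F}+H_{\rm BB}\rangle}V\le(w+|\mu|)n_{\rm B}+2h\sqrt{n_{\rm B}}\le Cs .\tag{A.1}
$$

**Fermionic excitations.** The modes with $|\xi_k|<\zeta$ have density at most $2\nu\zeta$. The density of excitations in all other modes is at most $Cs/\zeta$. Choosing $\zeta=\sqrt s$ gives $V^{-1}\sum\langle c^\dagger_{\mathbf k}c_{\mathbf k}\rangle\le C\sqrt s$, and in particular $n_{\rm F}\to\nu\mu_{\rm F}$. Because $\Psi$ has definite momentum,

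$$
\|c(\phi)\Psi\|^2=\frac1V\sum_{\mathbf k}|\phi(\mathbf k)|^2\langle c^\dagger_{\mathbf k}c_{\mathbf k}\rangle\le C\sqrt s .\tag{A.2}
$$

Let $Y$ be any polynomial in the bounded operators $c(\phi)$ and $c^\dagger(\phi)$. The operator $W(\mathbf0)$ is one example. Normal ordering writes $Y$ as a creation polynomial $X_Y$, with $X_Y|0\rangle=Y|0\rangle$, plus finitely many terms ending in an annihilation operator. The contractions are Riemann sums that converge as $V\to\infty$. Equation (A.2) gives

$$
\|Y\Psi-X_Y\Psi\|\le Cs^{1/4},\qquad |\langle\Psi|Y|\Psi\rangle-\langle0|Y|0\rangle|\le Cs^{1/4}.\tag{A.3}
$$

Taking $Y=X^\dagger X'$ proves Eq. (12).

**Bosons near the cloud.** Tile the box with squares of size independent of $V$ up to a factor of two, and small enough that $u\ge u_0$ within each. Let $N_\square$ count the bosons in one square. Then

$$
H_{\rm BB}\ge\frac{u_0}2\sum_\square N_\square(N_\square-1).
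$$

Translation invariance and Eq. (A.1) give $\langle N_\square^2\rangle\le Cs$. If $|F(\mathbf y)|\le C(1+|\mathbf y|)^{-4}$, the triangle inequality over the squares yields

$$
\Big\|\sum_j|F(\mathbf y_j)|\,\Psi\Big\|\le C\sqrt s .\tag{A.4}
$$

**Action of the tagged Hamiltonian.** Since $\Psi$ is annihilated by $K-K_0$ and by $\mathbf P-\mathbf P_0$,

$$
H_{\rm t}X\Psi=\Big\{\frac{[\mathbf P,[\mathbf P,X]]}{2m_{\rm B}}+[H_{\rm F},X]+W(\mathbf0)X\Big\}\Psi+[H_{\rm BF},X]\Psi+X\sum_ju(\mathbf y_j)\Psi .\tag{A.5}
$$

The braces contain a fermion polynomial that gives $H_{\rm p}\chi$ on $|0\rangle$. By Eq. (A.3), it contributes $\tilde X\Psi+O(s^{1/4})$. The last term is $O(\sqrt s)$ by Eq. (A.4).

The middle term is a finite sum of products of bounded fermion operators with one factor of the form

$$
[H_{\rm BF},c^\dagger(\phi)]=v_0\sum_j\big[F_1(\mathbf y_j)\psi^\dagger_{\rm F}(\mathbf y_j)-F_2(\mathbf y_j)\psi_{\rm F}(\mathbf y_j)\big],
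$$

where $F_1=\{\psi_{\rm F},c^\dagger(\phi)\}$ and $F_2=\{\psi^\dagger_{\rm F},c^\dagger(\phi)\}$. For $\chi\in\mathcal D$, $\phi$ vanishes near the Fermi circle. Then $F_1$ and $F_2$ are periodized Fourier transforms of smooth functions of compact support, and decay faster than any power. Fermion operators commute with the boson positions, so Eq. (A.4) bounds this term by $C\sqrt s$ as well. This proves Eq. (13).

## B Weak-coupling integrals

Define the healing momentum by $k_h^2=m_{\rm B}n_0U_0$, so that $k_h/k_{\rm F}=O(1/|g|)$. For $k\ll k_{\rm F}$,

$$
D\simeq\nu t_{\rm BF}^2\frac{|\omega|}{\sqrt{\omega^2+v_{\rm F}^2k^2}} .
$$

The frequency integral in Eq. (23) is then of order $\nu t_{\rm BF}^2/(v_{\rm F}k)$, up to a logarithm, with either $E_k$ or $\epsilon_k$ in the denominator. For $k>k_h$, the two choices differ by a further factor $k_h^2/k^2$. Replacing $E_k$ by $\epsilon_k$ thus changes $\delta n/n_0$ by $O(|g|^{-3}\ln|g|)$. The remainder of second order in $D$ is $O(g^{-4}\ln|g|)$.

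After the replacement, we use

$$
\frac{\omega^2-\epsilon^2}{(\omega^2+\epsilon^2)^2}=\frac{\partial}{\partial\epsilon}\frac{\epsilon}{\omega^2+\epsilon^2},\qquad
\int\frac{d\omega}{2\pi}\frac{2d\,\epsilon}{(\omega^2+d^2)(\omega^2+\epsilon^2)}=\frac1{d+\epsilon}.
$$

The constant $\nu$ in $D$ integrates to zero, and the rest gives

$$
\frac{\delta n}{n_0}=t_{\rm BF}^2\int_{q<k_{\rm F}<p}\frac{d\mathbf q\,d\mathbf p}{(2\pi)^4}\frac1{(\xi_p-\xi_q+\epsilon_{|\mathbf p-\mathbf q|})^2}=\frac{m_{\rm F}^2t_{\rm BF}^2}{4\pi^2}\ln(1+\gamma).\tag{B.1}
$$

The middle expression is $1-Z$ in second-order perturbation theory, and also the second-order depletion of bosons without direct repulsion. Its value for general $\gamma$ is the one in Eq. (24) of Ref. [5]. For $\gamma=1$, the angular and $q$ integrals reduce the last factor to

$$
\int_1^\infty dp\,\Big[\frac1{\sqrt{p^2-1}}-\frac1p\Big]=\ln2 .
$$

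## C Single-impurity quantities in the $T$-matrix scheme

For equal masses, let $y=|\mu|/E_{\rm F}$ and $t=q^2/k_{\rm F}^2$, where $E_{\rm F}=\mu_{\rm F}$. The closed form of the ladder in Appendix A of Ref. [4] gives $\nu\Gamma(q,\xi_q)=-2/L(t)$, with

$$
L(t)=\ln\frac{1+y/2-t/2+\sqrt{(1+y/2)^2-t}}{2e^{2g}} .
$$

The polaron energy, its residue and the Fermi-surface amplitude follow from

$$
y=2\int_0^1\frac{dt}L,\qquad \frac1{Z_T}=1+2\int_0^1dt\,\frac{\partial_yL}{L^2},\qquad \nu\Gamma_{\rm F}=-\frac2{L(1)} .
$$

The integrands vary slowly, and a hand evaluation with the three-point Simpson rule gives:

| $g$ | $y$ | $1/Z_T$ | $\nu\Gamma_{\rm F}$ | $\alpha(0)$ |
|---|---|---|---|---|
| $0$ | $2.64$ | $1.85$ | $-2.98$ | $-1.13$ |
| $-0.7$ | $1.17$ | $1.27$ | $-1.29$ | $-0.02$ |
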